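\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\stmod}{\underline{mod}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
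\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[$d$-Representation-finite self-injective algebras of polynomial growth]{Classification of the $d$-representation-finite self-injective algebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which representation-infinite self-injective algebras of polynomial growth have a $d$-cluster-tilting module, over an algebraically closed field of any characteristic. The answer is a criterion in terms of an automorphism of a Grothendieck group of rank at most ten. For symmetric algebras it becomes a short list, in which $d\in\{2,3,5,7,11\}$. Together with the known results in finite representation type, this classifies all $d$-representation-finite self-injective algebras of polynomial growth. We also show that cluster-tilting modules are preserved by every socle equivalence that respects Nakayama permutations.
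\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and an integer $d\ge2$. As in \cite{di20}, we call a finite-dimensional $k$-algebra \emph{$d$-representation-finite} when it admits a $d$-cluster-tilting module in the sense of Iyama \cite{iy07}. Darp\"o and Kringeland \cite{dk} found all symmetric algebras of finite representation type with this property. Bin, Han and Hu \cite{bhh} have since solved the existence problem for triangulated $k$-categories with finitely many indecomposable objects, and thus for all representation-finite self-injective algebras. In this paper, we solve it for all self-injective algebras of \emph{polynomial growth}. These are the tame self-injective algebras for which the number of one-parameter families of indecomposable modules is bounded by a polynomial in the dimension.

Self-injective algebras $A$ and $A'$ are \emph{socle equivalent} if $A/\soc A\simeq A'/\soc A'$. We start from Skowro\'nski's structure theorem (\cite{sk89,sk06}; see also the introduction of \cite{hs11}): a basic, ring-indecomposable, representation-infinite self-injective algebra $A$ has polynomial growth precisely when it is socle equivalent to an orbit algebra $\widehat B/\la g\ra$. Here $B$ is either tilted of Euclidean type or tubular, and $\la g\ra$ is an admissible infinite cyclic group of automorphisms of the repetitive category $\widehat B$. Accordingly, we say that $A$ is of \emph{Euclidean} or of \emph{tubular type}. The structure theorem is used only to know that these two classes are exhaustive.

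Suppose that $B$ is tubular. Its type is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The largest weight $p$ and the number $n$ of simple $B$-modules are then
\[(p,n)=(2,6),\ (3,8),\ (4,9),\ (6,10),\]
respectively. Let $s$ be the number of simple $A$-modules, and put $\delta=2s/n$. We regard $g$ as an auto-equivalence of $\stmod\widehat B\simeq\D^{\rm b}(B)$, and identify auto-equivalences that agree on isomorphism classes of objects. Inverting $g$ if necessary, we may assume that $g$ and $\tau[2]$ have a common positive power, where $\tau$ is the Auslander--Reiten translation. Write $\ee(x)=\exp(2\pi\ii x)$. The space $K_0(B)\otimes\mathbb C$ has a basis $v_1,\dots,v_n$ such that
\[gv_j=\lambda_jv_j,\qquad \tau^{-1}v_j=\ee(\alpha_j)v_j,\]
where $(\lambda_1,\alpha_1)=(\ee(\delta/2),0)$, $(\lambda_2,\alpha_2)=(\ee(-\delta/2),1)$, and $0<\alpha_j<1$ for $j\ge3$.

\begin{thm}\label{main}
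Let $A$ be a basic, ring-indecomposable, representation-infinite self-injective algebra of polynomial growth. Then $A$ is $d$-representation-finite if and only if it is of tubular type and, with $\theta=\delta/(d-1)$, the following conditions hold.
\begin{itemize}
\item[(a)] The group generated by $g$ and $\tau^{-1}[d-1]$ does not contain $\tau$.
\item[(b)] The multiset $\{\lambda_j\ee(-\alpha_j\theta)\mid 1\le j\le n\}$ is invariant under multiplication by $\ee(\theta)$.
\end{itemize}
In this case, every basic $d$-cluster-tilting module has $2s/(d-1)$ non-projective indecomposable summands.
\end{thm}

The algebras that are not themselves orbit algebras are handled by the next result, which makes no assumption on the representation type.

\begin{thm}\label{socle}
Let $A$ and $A'$ be basic self-injective algebras without simple projective modules. Suppose that there is an identification $\bar A=A/\soc A=A'/\soc A'$ under which their Nakayama permutations agree. For an $\bar A$-module $M$, the $A$-module $M\oplus A$ is $d$-cluster-tilting if and only if the $A'$-module $M\oplus A'$ is.
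\end{thm}

For symmetric algebras, and more generally for weakly symmetric ones, we obtain the following continuation of the list in \cite[Corollary~1.3]{dk}. A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$.

\begin{cor}\label{symm}
Let $A$ be as in Theorem~\ref{main}, and weakly symmetric. Then $A$ is $d$-representation-finite if and only if it is of tubular type and $d$ is listed below.
\[
\begin{array}{|c||c|c|c|c|c|c|}\hline
(p,s)&(2,6)&(3,8)&(4,9)&(6,10)&(2,3)&(3,4)\\ \hline
d&3&2,\,5&3,\,7&2,\,3,\,5,\,11&3&2,\,5^*\\ \hline
\end{array}
\]
The starred value occurs exactly when $\Omega^3X\not\simeq X$ for some rigid non-projective indecomposable module $X$. The other possible values of $(p,s)$ are $(2,2)$, $(3,2)$ and $(4,3)$, and they admit no $d\ge2$.
\end{cor}

\begin{rmk}
The first four columns show that the trivial extension of a tubular algebra is $d$-representation-finite if and only if $(d+1)\mid 2p$.
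\end{rmk}

Some of the existence statements are known. Darp\"o and Iyama \cite{di20} introduced the covering method used here, and gave sufficient conditions and examples of tubular type. The case $d=3$ for trivial extensions is tied to the $\tau^2$-stable tilting sheaves classified by Jasso \cite{ja15}. The preprojective algebra of type $D_4$, which has $(p,s)=(3,4)$, is $2$-representation-finite by \cite{gls06}. The exceptional sequences in our proof have the shape of Kuznetsov's rectangular Lefschetz decompositions \cite{ku07}, and condition (b) comes from a signature computation in the spirit of the interlacing criterion of Beukers and Heckman \cite{bh89}.

We do not treat tame algebras of non-polynomial growth, or wild algebras. For blocks of group algebras, and for examples that are not orbit algebras, see the recent work of Kringeland \cite{kr1,kr2}.

\section{Preliminaries}

All modules are finite-dimensional right modules, and $D$ denotes $k$-duality. Objects are considered up to isomorphism. A set $\U$ of indecomposable objects in a triangulated category is \emph{$d$-cluster-tilting} if, for indecomposable $X$,
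\[X\in\U\iff \Hom(\U,X[i])=0\ \ (0<i<d)\iff\Hom(X,\U[i])=0\ \ (0<i<d).\]
For self-injective $A$, basic $d$-cluster-tilting modules correspond to finite $d$-cluster-tilting sets in $\stmod A$, by deleting the projective summands.

Let $\X$ be a weighted projective line of tubular weight type $(p_i)_i$, and put $\D=\D^{\rm b}(\coh\X)$ and $V=K_0(\D)\otimes\mathbb C$. We use the following facts from \cite{gl87,lm93,lm00}.

The category $\coh\X$ is hereditary, $\tau[1]$ is a Serre functor of $\D$, and $\tau$ has order $p$. Indecomposable objects of $\D$ are shifts of semistable sheaves and lie in tubes. The classes of the semistable sheaves of any given slope span a hyperplane in $V$. The Euler form $\la-,-\ra$ is non-degenerate, and we extend it to $V$ so that it is linear in the first variable and antilinear in the second. Its symmetrisation is positive semidefinite, with radical the two-dimensional fixed space $R$ of $\tau$. For real $x,y\in R$,
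\begin{equation}\label{rr}
p\la x,y\ra=\rk x\deg y-\deg x\rk y.
\end{equation}

Each line bundle has the form $L=\OO(\sum a_ix_i)$, where $\deg x_i=p/p_i$, and is determined by its degree and its \emph{residues} $a_i\in\Z/p_i$. The group $\Pic_0$ of line bundles of degree zero consists of the residue vectors with $\sum a_i/p_i\in\Z$, and $\tau$ is the twist by $(-1,\dots,-1)$. The simple sheaves at the $i$th weighted point are denoted by $S_{i,j}$, $j\in\Z/p_i$, in such a way that
\begin{equation}\label{LS}
\Hom(L,S_{i,j})\ne0\iff j=a_i,\qquad \RHom(S_{i,j},L)\ne0\iff j=a_i+1.
\end{equation}
We put $S_i=S_{i,0}$. For every vector bundle $E$ we have $\Ext^1(E,S_{i,j})=0$. If $x$ and $y$ are line bundles of equal degree, or are both of the form $S_{i,j}$, then
\begin{equation}\label{same}
\RHom(x,y)\ne0\iff x\in\{y,\tau^{-1}y\}.
\end{equation}
If $\deg L'=\deg L+1$, then $\Ext^1(L,L')=0$, and $\Hom(L,L')$ vanishes unless $L'=L(x_i)$ with $p_i=p$, in which case it is one-dimensional.

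The auto-equivalences of $\D$ act on the pairs $(\rk,\deg)$ through a surjection onto $\mathrm{SL}_2(\Z)$. Those preserving $\coh\X$, rank and degree form the finite normal subgroup
\[G=\Pic_0\rtimes\Aut\X .\]
We view $\sigma\in\Aut\X$ as a permutation of the weighted points. An element $c=(a,\sigma)$ of $G$ is determined by its action $S_{i,j}\mapsto S_{\sigma i,\,j+a_{\sigma i}}$. The \emph{cycle sums} of $c$ are the sums of the $a_i$ over the cycles of $\sigma$. The trace of $c$ on $V$ is
\begin{equation}\label{trace}
\tr c=2+\#\{(i,j)\mid cS_{i,j}=S_{i,j}\}-\#\{i\mid\sigma i=i\}.
\end{equation}
In particular, $\tr\tau<0$. We write $\phi\equiv\psi$ when two auto-equivalences differ by a shift.

Let $\phi$ be an auto-equivalence whose image in $\mathrm{SL}_2(\Z)$ has finite order. Identify the oriented $(\rk,\deg)$-plane with $\mathbb C$ so that $\phi$ acts as a rotation. Each indecomposable $x$ then has a real \emph{phase} $\vartheta(x)$, where $\pi\vartheta(x)$ is an argument of $(\rk x,\deg x)$, the sheaves have phases in a half-open interval of length one, and $\vartheta(x[1])=\vartheta(x)+1$. Semistability and Serre duality give
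\begin{equation}\label{phase}
\Hom(x,y)\ne0\implies 0\le\vartheta(y)-\vartheta(x)\le1.
\end{equation}
Auto-equivalences preserve the order of phases, so $\phi$ adds a constant $\delta(\phi)\in\frac12\Z\cup\frac13\Z$ to all phases. If $\delta(\phi)=0$, then $\phi\in G$. Consequently $\phi$ has finite order on $V$. Its eigenvalues on $R$ are $\ee(\pm\delta(\phi)/2)$.

Now let $A=\widehat B/\la g\ra$ with $B$ tubular. Then $\stmod\widehat B\simeq\D^{\rm b}(B)\simeq\D$ for some $\X$, and the Nakayama functor of $\widehat B$ corresponds to $\tau[2]$ \cite{ha88,gl87}. The push-down functor $\Pi:\D\to\stmod A$ is a triangle functor. It identifies the indecomposable objects of $\stmod A$ with the $g$-orbits of those of $\D$, and
\[\Hom(\Pi x,\Pi y)\simeq\textstyle\bigoplus_{j\in\Z}\Hom(x,g^jy);\]
see \cite{sk89,sk06}. Thus, as in \cite{di20}, basic $d$-cluster-tilting $A$-modules correspond to $g$-stable $d$-cluster-tilting sets in $\D$ with finitely many $g$-orbits. We are free to replace $g$ by a conjugate.

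The simple $\widehat B$-modules span $V$. They form $n$ orbits under $\tau[2]$ and $s$ free orbits under $g$. Since $g$ permutes the $\tau[2]$-orbits and $\tau^p=1$, it has finite order on $V$, so $\delta(g)$ is defined. Counting the simple modules with phase in a long interval gives $|\delta(g)|=2s/n$. The normalisation in the introduction means that $\delta(g)=\delta$.

\section{Proof of Theorem~\ref{socle}}

Let $A$ and $A'$ be as in Theorem~\ref{socle}. Over either algebra, the modules without projective summands are exactly the $\bar A$-modules.

\begin{lma}\label{syz}
If an $\bar A$-module $Y$ is rigid over $A$, then $\Omega_AY\simeq\Omega_{A'}Y$.
\end{lma}

\begin{proof}
The socles of $A$ and $A'$ are sums of one-dimensional $\bar A$-bimodules, determined by the Nakayama permutation. We identify both with one bimodule $I$. Let $E\subset\bar A$ be spanned by a complete set of primitive orthogonal idempotents. Lift $E$ to $A$ and to $A'$, and extend the lifts to $E$-bimodule sections of the two projections. Then $A$ and $A'$ are the Hochschild extensions of $\bar A$ by $I$ given by $2$-cocycles $f_0$ and $f_1$ that vanish when either argument lies in $E$. For $t\in k$, let $A_t=\bar A\oplus I$ be the extension given by $(1-t)f_0+tf_1$. It contains the same idempotents $E$.

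A projective cover $\bar P\to Y$ over $\bar A$ lifts to projective covers $P_t\to Y$ over $A_t$, whose underlying linear map does not depend on $t$. The kernel $Y_t$ lies in $\rad P_t$, so it is an $\bar A$-module. This gives a morphism $t\mapsto Y_t$ from the affine line to a variety of $\bar A$-modules. The module $Y_0=\Omega_AY$ is rigid over $A$, hence over $\bar A$, so its orbit is open by Voigt's lemma \cite{ga74}. Therefore $Y_1=\Omega_{A'}Y$ lies in the closure of this orbit.

For $t\in\{0,1\}$, the module $P_t$ is also injective. Applying $\Hom(-,Y_t)$ and $\Hom(Y,-)$ to $0\to Y_t\to P_t\to Y\to0$, we find
\[\dim\End Y_t=\dim\End Y-\dim\Hom(Y,P_t)+\dim\Hom(P_t,Y_t).\]
The last two terms count composition factors, and are the same for $t=0$ and $t=1$. So the two orbits have the same dimension, and must coincide.
\end{proof}

For $Y$ as in the lemma and any $\bar A$-module $Z$, the formula
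\[\dim\Ext^1(Y,Z)=\dim\Hom(\Omega Y,Z)-\dim\Hom(\bar P,Z)+\dim\Hom(Y,Z)\]
gives the same value over $A$ and $A'$. All syzygies of $Y$ are rigid over $A$, so induction gives $\dim\Ext^i_A(Y,Z)=\dim\Ext^i_{A'}(Y,Z)$ for all $i\ge1$. Passing to the opposite algebras gives the same for $\Ext^i(Z,Y)$. If $M\oplus A$ is $d$-cluster-tilting, we may take $Y=M$, and conclude that $M\oplus A'$ is $d$-cluster-tilting. By symmetry, Theorem~\ref{socle} follows.

The next proposition reduces Theorem~\ref{main} and Corollary~\ref{symm} to orbit algebras of tubular algebras.

\begin{prop}\label{reduce}
Let $A$ be as in Theorem~\ref{main}, and socle equivalent to $A'=\widehat B/\la g\ra$. If $B$ is tubular, then the Nakayama permutations of $A$ and $A'$ agree. If $B$ is tilted of Euclidean type, then $A$ is not $d$-representation-finite.
\end{prop}

\begin{proof}
The only almost split sequences of a self-injective algebra with a projective summand in the middle are
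\[0\to\rad P\to P\oplus\rad P/\soc P\to P/\soc P\to0.\]
All others are almost split sequences of $\bar A$-modules, and are thus common to $A$ and $A'$.

Let $\bar P_i$ and $\bar I_i$ be the indecomposable projective and injective $\bar A$-modules, and let $\nu,\nu'$ be the Nakayama permutations. The module $\rad\bar P_i$ is isomorphic to both $\bar I_{\nu i}/\soc \bar I_{\nu i}$ and $\bar I_{\nu'i}/\soc\bar I_{\nu' i}$. Thus $\nu i=\nu'j$ implies $\rad\bar P_i\simeq\rad\bar P_j$. If $B$ is tubular, the stable Auslander--Reiten quiver of $A'$ consists of tubes, where a mesh is determined by its middle term. Hence $i=j$.

In the Euclidean case, the stable Auslander--Reiten quiver of $A'$ has a component $\Z\Delta$ with $\Delta$ Euclidean \cite{sk89,sk06}. Choose a non-empty subset $\mathcal X$ of it that is closed under predecessors and contains no $\bar P_i$. Then $\mathcal X$ is also closed under predecessors in the Auslander--Reiten quiver of $A$, and it consists of the modules $\tau^jX$, $j\ge0$, for finitely many $X$. If $A$ were $d$-representation-finite, all modules would have complexity at most one \cite{eh08}, so the lengths in $\mathcal X$ would be bounded. But a non-zero map from a projective module to a member of $\mathcal X$ can be lifted repeatedly through almost split sequences. This produces arbitrarily long non-zero composites of irreducible maps in $\mathcal X$, contrary to the Harada--Sai lemma.
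\end{proof}

\section{Proof of Theorem~\ref{main}: necessity}

From now on, $A=\widehat B/\la g\ra$ with $B$ tubular. For an integer $m$, put $F_m=\tau^{-1}[m]$. Serre duality reads
\begin{equation}\label{serre}
\Hom(F_my,x[i])\simeq D\Hom(x,y[m+1-i]).
\end{equation}
In particular, every $d$-cluster-tilting set is $F_{d-1}$-stable \cite[Proposition~3.4]{iy08}.

\begin{lma}\label{window}
Let $m=d-1$, and let $\U$ be an $F_m$-stable set of indecomposable objects with $\Hom(\U,\U[i])=0$ for $1\le i\le m$. Let $T$ consist of the members of $\U$ with phase in a given interval $(a,a+m]$. Then $T$ can be arranged as an exceptional sequence with weakly increasing phases, and $\U$ is $d$-cluster-tilting if and only if $|T|=n$.
\end{lma}

\begin{proof}
Let $x,y\in T$ with $\vartheta(y)>\vartheta(x)$. By \eqref{phase}, $\Hom(y,x[i])$ can be non-zero only for $1\le i\le m$, so $\RHom(y,x)=0$. The members of $T$ of one phase form a shift of a rigid sheaf, and can be ordered into an exceptional sequence by the Happel--Ringel lemma \cite{hr82}. This proves the first claim. It follows that $|T|\le n$, and that $\add\U$ is functorially finite.

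Suppose that $\U$ is $d$-cluster-tilting. Choose $\eta>0$ so that $\U$ has no phase in $(a,a+\eta)$. Let $X_0$ be indecomposable of phase $u\in(a+m,a+m+\eta)$. Minimal right $\add\U$-approximations give triangles $X_{j+1}\to U_j\to X_j\to X_{j+1}[1]$ with $X_m\in\add\U$ \cite[Theorem~3.1]{iy08}. By induction and \eqref{phase}, the summands of $U_j$ and $X_{j+1}$ have phases in $[u-j-1,u]$. Hence $U_0,\dots,U_{m-1},X_m\in\add T$. So the span of $T$ in $V$ contains the hyperplanes of two different slopes, and $|T|=n$.

Conversely, let $|T|=n$. An indecomposable object orthogonal to $T$ would have class zero, which is impossible. So $T$ generates $\D$, and it is a silting set by \eqref{phase}. By \eqref{serre}, the two vanishing conditions in the definition of a $d$-cluster-tilting set are equivalent. Let $X$ satisfy them. After applying a power of $F_m$, we have $\vartheta(X)\in(a,a+m]$. Then $\Hom(T,X[i])=0=\Hom(X,T[i])$ for all $i>0$, which forces $X\in T$ \cite[Section~2]{ai12}.
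\end{proof}

Thus a $g$-stable $d$-cluster-tilting set always has $n\delta/(d-1)=2s/(d-1)$ orbits under $g$. This proves the last assertion of Theorem~\ref{main}.

By a \emph{root} we mean a triple $(K,\phi,e)$ consisting of a cyclic subgroup $K\subset G$, an auto-equivalence $\phi$ commuting with $K$, and an integer $e\ge1$, such that $\phi^e\in F_mK$ for some integer $m$. Then $\delta(\phi)=m/e$.

For $m\ne0$, the abelian group $\Gamma_m=\la g,F_m\ra$ determines a root as follows. Let $e$ be the denominator of $\delta/m$, so that $\delta(\Gamma_m)=(m/e)\Z$. Let $K=\la g^eF_m^{-e\delta/m}\ra$ be the kernel of $\delta$ on $\Gamma_m$, and choose $\phi\in\Gamma_m$ with $\delta(\phi)=m/e$. Then $\Gamma_m=K\times\la\phi\ra$.

Let $(K,\phi,e)$ be any root. Choose a basis $v_1,\dots,v_n$ of common eigenvectors of $K$, $\phi$ and $\tau$ as follows. Take $v_1=y_1-\ii y_2$ and $v_2=y_1+\ii y_2$, where $y_1,y_2\in R$ correspond to a positively oriented orthonormal basis of the $(\rk,\deg)$-plane. Then $\phi v_1=\ee(\delta(\phi)/2)v_1$. Put $\alpha_1=0$ and $\alpha_2=1$, and for $j\ge3$ define $\alpha_j\in(0,1)$ by $\tau^{-1}v_j=\ee(\alpha_j)v_j$. Distinct common eigenspaces are orthogonal for the Euler form, and $\la\tau^{-1}x,y\ra=-\overline{\la y,x\ra}$. Using semidefiniteness for $j\ge3$ and \eqref{rr} for $j\le2$, we may therefore take the basis to be orthogonal, with
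\begin{equation}\label{norm}
\la v_j,v_j\ra=\ii\, r_j\,\ee(-\alpha_j/2),\qquad r_j>0.
\end{equation}

For a character $\chi$ of $K$, let $V_\chi\subset V$ be its eigenspace. The $e$th roots of $(-1)^m\chi(\phi^eF_m^{-1})$ are called the \emph{walls} for $\chi$. They cut the unit circle into $e$ \emph{sectors}. The eigenvalue of $\phi$ on $v_j\in V_\chi$ is $z\,\ee(\alpha_j/e)$ for a unique wall $z$, and we assign $v_j$ to the sector that starts at $z$, going anticlockwise. For $j\ge3$, the eigenvalue lies in the interior of this sector. The eigenvalue of $v_1$ is the starting point of its sector, and that of $v_2$ is the end point of its sector.

The root is \emph{balanced} if, for each $\chi$, every sector is assigned exactly $(\dim V_\chi)/e$ of the basis vectors of $V_\chi$. This property is unchanged by conjugation, and by multiplying $\phi$ by a shift or by an element of $K$. If $(K,\phi,e)$ is balanced and $\phi^e=F_m$, then $(1,\phi,e)$ is balanced.

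\begin{lma}\label{translate}
Let $(K,\phi,e)$ be the root of $\Gamma_{d-1}$. Condition {\rm(a)} of Theorem~\ref{main} says that $\tau\notin K$, and condition {\rm(b)} says that the root is balanced.
\end{lma}

\begin{proof}
The first claim holds because $\delta(\tau)=0$. Put $m=d-1$, and let $\chi_j$ be the character of $\Gamma_m$ on $v_j$. Define characters
\[\tilde\chi_j(\gamma)=\chi_j(\gamma)\,\ee(-\alpha_j\delta(\gamma)/m),\qquad \xi(\gamma)=\ee(\delta(\gamma)/m).\]
Then $\tilde\chi_j$ agrees with $\chi_j$ on $K$, and $\tilde\chi_j(\phi)$ is the wall where the sector of $v_j$ starts. Also $\xi(K)=1$ and $\xi(\phi)=\ee(1/e)$. So the root is balanced if and only if the multiset of the $\tilde\chi_j$ is invariant under multiplication by $\xi$. Since $\tilde\chi_j(F_m)=(-1)^m$ and $\xi(F_m)=1$, this can be tested by evaluating at $g$.
\end{proof}

\begin{prop}\label{signature}
Let $(K,\phi,e)$ be a root. Suppose that $V=W\oplus\phi W\oplus\dots\oplus\phi^{e-1}W$, where $W$ is $K$-stable and $\la\phi^jW,W\ra=0$ for $0<j<e$. Then the root is balanced.
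\end{prop}

\begin{proof}
We may assume that $e\ge2$. Fix $\chi$ and a wall $z$. The space $W_\chi=W\cap V_\chi$ has dimension $(\dim V_\chi)/e$. Consider the polynomial and the form on $V_\chi$ given by
\[f(t)=\frac{t(t^e-1)}{(t-1)(t-\ee(1/e))},\qquad H(x,y)=-\ee\bigl(\tfrac1{2e}\bigr)\la f(z^{-1}\phi)x,y\ra .\]
The monomials of $f$ have degrees between $1$ and $e-1$, so $H$ vanishes on $W_\chi$. The form $H$ is diagonal in the basis $v_j$. Suppose that the sector of $v_j$ starts at $z\,\ee(l/e)$, where $0\le l<e$. By \eqref{norm},
\[H(v_j,v_j)=\frac{r_j\sin(\pi\alpha_j)}{2\sin\bigl(\pi(l+\alpha_j)/e\bigr)\sin\bigl(\pi(1-l-\alpha_j)/e\bigr)},\]
where the limit is understood if $\alpha_j\in\{0,1\}$. This number is positive for $l=0$ and non-positive for $l\ne0$. It can vanish only if $v_j\in R$ and $e\ge3$.

Let $N$ be the span of the $v_j\in V_\chi$ with $l\ne0$. A non-zero vector $w\in W_\chi\cap N$ would be isotropic, which forces $w\in R$ and $e\ge3$. But then $w,\phi w,\phi^2w$ would be independent vectors in the plane $R$. Hence $W_\chi\cap N=0$, and at least $\dim W_\chi$ basis vectors are assigned to the sector starting at $z$. As this holds for all $e$ sectors, equality holds for each.
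\end{proof}

The first case of the next proposition completes the proof of necessity. The second case restricts the auto-equivalences $g$ that come from algebras.

\begin{prop}\label{nec}
Suppose either that $m=d-1$ and $A$ is $d$-representation-finite, or that $m=-2$. Then the root $(K,\phi,e)$ of $\Gamma_m$ is balanced, and $\tau\notin K$.
\end{prop}

\begin{proof}
In the first case, let $\U$ be a $g$-stable $d$-cluster-tilting set. In the second, let $\U$ be the set of simple $\widehat B$-modules. In both cases $\U$ is $\Gamma_m$-stable. Let $T_0$ consist of its members with $0<\vartheta(x)/m\le1/e$. We claim that $T_0,\phi T_0,\dots,\phi^{e-1}T_0$, each suitably ordered, form an exceptional sequence of length $n$.

For $m=d-1$, this is Lemma~\ref{window}. For $m=-2$, let $S,S'\in\U$ with $0<\vartheta(S')-\vartheta(S)<2$. By \eqref{phase}, the only possible contributions to $\RHom(S,S')$ are $\Hom(S,S')$ and
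\[\Hom(S,S'[-1])\simeq D\Hom(S',\tau S[2]).\]
Both vanish, as they involve non-isomorphic simple modules. The simple modules of one phase can be ordered into an exceptional sequence, because the quiver of $\widehat B$ has no oriented cycles. Finally, there are $n$ orbits under $\tau[2]$. This proves the claim.

Now apply Proposition~\ref{signature} to the span of $T_0$. Moreover, $K$ permutes a basis of $V$ while $\tr\tau<0$, so $\tau\notin K$.
\end{proof}

\section{Proof of Theorem~\ref{main}: sufficiency}

A \emph{Lefschetz set} for a root $(K,\phi,e)$ is a $K$-stable set $T_0$ of $n/e$ indecomposable sheaves, with rigid direct sum, such that
\begin{equation}\label{lef}
\RHom(\phi^jT_0,T_0)=0\qquad(0<j<e).
\end{equation}
This depends on $\phi$ only up to shift. By \eqref{serre}, the conditions for $j$ and $e-j$ are equivalent. The sets $\phi^jT_0$, $0\le j<e$, form an exceptional sequence of length $n$, so a root with a Lefschetz set is balanced.

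\begin{lma}\label{build}
Let $m=d-1$. If the root of $\Gamma_m$ has a Lefschetz set $T_0$ whose phases lie in a half-open interval of length $m/e$, then $\U=\bigcup_{j\in\Z}\phi^jT_0$ is a $g$-stable $d$-cluster-tilting set.
\end{lma}

\begin{proof}
The set $\U$ is $\Gamma_m$-stable and has $n$ orbits under $F_m$. Suppose that $\Hom(y,x[i])\ne0$, where $x\in T_0$, $y\in\phi^jT_0$ and $1\le i\le m$. By \eqref{phase}, $0\le j\le e$. Rigidity excludes $j=0$, and also $j=e$ by \eqref{serre}. The other values are excluded by \eqref{lef}. Hence Lemma~\ref{window} applies.
\end{proof}

The condition on phases is automatic if $\delta(\phi)\ge1$, or if the members of $T_0$ have the same slope. We now construct Lefschetz sets, beginning with $e=1$.

\begin{prop}\label{e1}
If $K\subset G$ is cyclic and $\tau\notin K$, then there is a $K$-stable tilting sheaf.
\end{prop}

\begin{proof}
Let $c=(a,\sigma)$ generate $K$. Suppose that each cycle sum of $c$ is a unit modulo the corresponding weight, and recall that $\sum a_i/p_i\in\Z$. For $p=2$, the number of cycles is then even, so $\sigma$ has cycle type $(1,1,1,1)$, $(2,2)$ or $(3,1)$, and $\tau$ equals $c$, $c^2$ or $c^3$. For $p=3$, either $c=\tau^{\pm1}$, or $\sigma$ is a transposition and $c^2=\tau^{\pm1}$. For $p=4$ and $p=6$, we get $\sigma=1$ and $c=\tau^{\pm1}$. Each case contradicts $\tau\notin K$.

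So some cycle sum is not a unit. For $i$ in that cycle, the orbit $\mathcal S=KS_i$ does not contain $\tau S_i$, and is therefore rigid. Its right perpendicular category is $K$-stable. By \cite[Section~9]{gl91}, it is equivalent to $\coh\X'$, where $\X'$ is obtained from $\X$ by lowering the sum of the weights by $|\mathcal S|$. In particular, the dualising sheaf $\omega'$ of $\X'$ has negative degree. The indecomposable bundles on $\X'$ with slope in $[0,-\deg\omega')$ form a tilting bundle $T'$ \cite{lr06}. An auto-equivalence of $\coh\X'$ translates slopes, so the finite group $K$ preserves $T'$. The summands of $T'$ are also bundles on $\X$, whence $\Ext^1(T',\mathcal S)=0$. Thus $T'$ and $\mathcal S$ together form a $K$-stable rigid sheaf with $n$ summands.
\end{proof}

\begin{lma}\label{groups}
Let $(K,\phi,e)$ be a balanced root with $\tau\notin K$ and $e>1$. Then $e\mid n$, and either $K=1$ or $K$ is described by a column of the following table.
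\[
\begin{array}{|c||c|c|c|c|c|c|}\hline
p&2&2&3&3&4&6\\ \hline
|K|&2&2&2&3&2&2\\ \hline
(\dim V_\chi)_\chi&(4,2)&(3,3)&(6,2)&(4,2,2)&(6,3)&(6,4)\\ \hline
e&2&3&2&2&3&2\\ \hline
\end{array}
\]
Moreover, an element of $G$ of prime order, with eigenspace dimensions $(4,2)$, $(4,1,1)$, $(6,2)$, $(4,2,2)$ or $(6,3)$, is conjugate under an auto-equivalence to an element of $\Aut\X$. Here the fixed space is listed first.
\end{lma}

\begin{proof}
By \eqref{trace}, the elements $(a,\sigma)$ of prime order that do not generate $\la\tau\ra$ have the following eigenspace dimensions.
\begin{itemize}
\item $p=2$: an involution has $(5,1)$ or $(3,3)$ if $\sigma$ is a transposition, and $(4,2)$ otherwise. An element of order three has $(4,1,1)$.
\item $p=3$: an involution has $(6,2)$, and an element of order three has $(4,2,2)$.
\item $p=4$: the element $\tau^2$ has $(5,4)$, and the other involutions have $(6,3)$.
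\item $p=6$: the element $\tau^3$ has $(6,4)$, and $\tau^2$ has $(4,3,3)$.
\end{itemize}
The integer $e$ divides all eigenspace dimensions of all elements of $K$. To obtain the table, it remains to see that a non-trivial $K$ has prime order. For $p=2$, an element of order four in $K$ would have eigenspaces for $\ii$ and $-\ii$ of equal dimension, which by the list is one. For $p=3$, the square of $(a,\sigma)$ lies in $\la\tau\ra$ if $\sigma$ is a transposition, and its cube is trivial otherwise. For $p=4$, all squares lie in $\la\tau^2\ra$. For $p=6$, we have $G=\la\tau\ra$.

For the last claim, it suffices to show that a conjugate of $c=(a,\sigma)$ fixes a line bundle, since $\Aut\X$ is the stabiliser of $\OO$ in $G$. If $\sigma\ne1$, then $\sigma$ has at most one fixed point. The sums over its non-trivial cycles vanish since $c$ has prime order, and then all cycle sums vanish. So $c$ fixes a residue vector, and thus a line bundle. If $\sigma=1$, then \eqref{trace} shows that $c$ fixes some $S_i$ with $p_i=p$. This sheaf has $(\rk,\deg)=(0,1)$, so an auto-equivalence takes it to a line bundle.
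\end{proof}

\begin{prop}\label{integral}
Let $(K,\phi,e)$ be a root with $\tau\notin K$, $e>1$ and $\phi\equiv\kappa\in G$. It is balanced if and only if, up to conjugation and multiplication of $\kappa$ by an element of $K$, one of the following holds.
\begin{itemize}
\item[(I)] $p\ge3$, $e=p-1$, $K\subset\Aut\X$ and $\kappa\tau^{-1}\in\Aut\X$.
\item[(II)] $p=6$, $e=2$, $K=\la\tau^3\ra$ and $\kappa=\tau$.
\item[(III)] $p=2$, $e=2$ and $K\subset\Aut\X$.
\item[(IV)] $p\in\{2,3\}$, $e=p+1$, $K=1$ and $\kappa=\tau^{-1}\sigma$, where $\sigma\in\Aut\X$ has order $6/p$.
\end{itemize}
In each of these cases there is a Lefschetz set.
\end{prop}

\begin{proof}
Assume that the root is balanced. We use Lemma~\ref{groups} and the facts on $G$ in its proof.

First let $K=1$, so that $\kappa^e=\tau^{-1}$, and let $N$ be the order of $\kappa$. We claim that $e<N$. Certainly $e\ne N$. If $e>N$, then $v_1$ is the only vector in the sector of $\kappa$ starting at $1$, so $e=n$. The eigenvalues on $v_3,\dots,v_n$ are then distinct non-trivial $N$th roots of unity, whence $N=n-1$. This gives $\kappa=\tau^{-1}$ and $p=n-1$, which is false.

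For $p\in\{4,6\}$, it follows that $e=p-1$ and $\kappa=\tau$. For $p=3$, either $e=2$ and $(\kappa\tau^{-1})^2=1$, or $e=4$ and $\kappa\tau$ is an involution. For $p=2$, either $e=2$, or $e=3$ and $\kappa\tau$ has order three. Indeed, $e=6$ would require an element of order twelve, and there is none because $\Pic_0$ has exponent two. These are cases of (I), (III) and (IV).

Now let $K\ne1$, and go through the table. The first column gives (III). In the second, $\kappa$ centralises an element lying over a transposition, so its order is a power of two. Then $\kappa^3\in\tau K$ gives $\kappa\in\tau K$. So $\kappa$ is a scalar on $V_\chi$ for $\chi\ne1$, and the root is not balanced. In the other four columns, $(\kappa\tau^{-1})^e\in K$. For $p\in\{4,6\}$, this gives $\kappa\in\tau K$ at once. For $p=3$ it does so too, because $|G|=54$ and every element of order six generates a group containing $\tau$. This leads to (I) or (II).

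It remains to construct the Lefschetz sets. Let $T_0$ be a $K$-stable set of $n/e$ sheaves, consisting of line bundles of one degree and sheaves $S_{i,j}$. By \eqref{LS}, \eqref{same} and $\kappa^eT_0=\tau^{-1}T_0$, it is a Lefschetz set provided that
\begin{equation}\label{test}
\kappa^jT_0\cap T_0=\emptyset\quad\text{and}\quad\Hom(\kappa^jL,S)=0\qquad(1\le j\le e)
\end{equation}
for all line bundles $L$ and simple sheaves $S$ in $T_0$.

In case (I), take $T_0=\{\OO\}\cup\{S_i\mid p_i=p\}$. In case (II), with weights $(p_1,p_2,p_3)=(2,3,6)$, take $T_0=\{\OO,\tau^3\OO,S_2,S_3,\tau^3S_3\}$. In both cases $\kappa^jT_0=\tau^jT_0$, and \eqref{test} follows from \eqref{LS}.

In case (III), $\kappa^2\OO=\tau\OO$, so $\kappa\OO\notin\{\OO,\tau\OO\}$. Thus $\kappa\OO$ has non-zero residues at exactly two points $i,i'$. Take $T_0=\{\OO,S_i,S_{i'}\}$, which is $K$-stable because $K$ fixes $\kappa\OO$. The vanishing in \eqref{test} holds by construction, and $\kappa^2T_0=\tau T_0$ is disjoint from $T_0$. For simple $S\in T_0$ we have $\Hom(\kappa\OO,\kappa S)\ne0$, so $\kappa S\notin T_0$.

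In case (IV), choose $i$ with $\sigma i\ne i$, and take $T_0=\{\OO(x_{\sigma i}),S_i\}$. Both members have $\kappa$-orbits of size six. For $j=1,\dots,e$, the residues of $\kappa^j\OO(x_{\sigma i})$ at $i$ are $1,1,1$ if $p=2$, and $2,2,1,1$ if $p=3$. So \eqref{test} holds.
\end{proof}

We are left with the cases where $\delta$, and hence $\delta(\phi)$, has denominator two or three. Since $n\delta/2=s$ is an integer, denominator two forces $p=3$, and denominator three forces $p\in\{2,4\}$.

\begin{prop}\label{half}
Let $p=3$, and let $(K,\phi,e)$ be a balanced root with $\tau\notin K$ and $\delta(\phi)\in\frac12+\Z$. Then $K=1$ and $e\in\{4,8\}$, and a conjugate of the root has a Lefschetz set of slope zero. If $e=8$, then the root $(1,\phi^{-1},4)$ is not balanced.
\end{prop}

\begin{proof}
After conjugation, $\phi$ interchanges the slopes $0$ and $\infty$. Index the weighted points by $a\in\mathbb F_3$. For $b,u\in\mathbb F_3$, let $L_{b,u}\in\Pic_0$ have residue $u+ab$ at $a$. Since $\phi$ commutes with $\tau$, up to shifts it acts as
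\[L_{b,u}\mapsto S_{\beta(b),\,u+f(b)},\qquad S_{a,v}\mapsto L_{\beta'(a),\,v+f'(a)},\]
where $\beta,\beta'$ are permutations of $\mathbb F_3$, and thus affine maps. As $\phi$ preserves the vanishing of $\RHom$, \eqref{LS} gives
\[f(b)-f'(a)-1=ab+\beta(b)\beta'(a).\]
So the linear parts of $\beta$ and $\beta'$ have product $-1$, and $\beta\beta'$ has a fixed point. Conjugating by $G$, we may assume that $\beta(0)=\beta'(0)=0$. Then there are $\varepsilon=\pm1$ and $h\in\mathbb F_3$ such that $\phi$ acts, up to shifts, as
\[L_{b,u}\mapsto S_{\varepsilon b,\,u+h+1},\qquad S_{a,v}\mapsto L_{-\varepsilon a,\,v+h}.\]
Hence $\phi^2\equiv\sigma\tau^{-2h-1}$, where $\sigma\in\Aut\X$ is $a\mapsto-a$. Both $\sigma\phi$ and $\phi^{-1}$ have the same form, with the opposite sign $\varepsilon$.

Suppose that $K\ne1$. Then $e=2$, $K=\la\sigma\ra$ and $\phi^2=\sigma F_m$ with $m$ odd. The fixed space of $\sigma$ has dimension six. On it, the eigenvalues of $\phi$ outside $R$ are primitive twelfth roots of unity. By rationality, each of the four occurs once, so they are divided evenly between the two sectors. But $v_1$ and $v_2$ both belong to the sector starting at $\ii^m$. This contradicts balancedness.

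Thus $K=1$, and $\phi^e\equiv\tau^{-1}$ gives $(e,h)=(4,2)$ or $(8,0)$. Assume first that $\varepsilon=1$. For $e=4$, let $T_0=\{L_{0,0},L_{1,0}\}$. Its first three images under $\phi$ are, up to shifts,
\[\{S_{0,0},S_{1,0}\},\quad\{L_{0,2},L_{2,2}\},\quad\{S_{0,2},S_{2,2}\}.\]
For $e=8$, let $T_0=\{L_{1,0}\}$. Its first seven images are
\[S_{1,1},\ L_{2,1},\ S_{2,2},\ L_{1,2},\ S_{1,0},\ L_{2,0},\ S_{2,1}.\]
In both cases \eqref{lef} follows from \eqref{LS} and \eqref{same}.

If $\varepsilon=-1$, then $(1,\sigma\phi,e)$ is balanced by what we have just shown. Here $m$ is even, so $\pm1$ and $\pm\ii$ are walls. The maps $\phi$ and $\sigma\phi$ agree on the fixed space of $\sigma$. On the two-dimensional $(-1)$-eigenspace, they have eigenvalues $\lambda,\bar\lambda$ and $-\lambda,-\bar\lambda$, none of which is a wall. So the numbers of vectors assigned to the right half of the circle differ by two, and $(1,\phi,e)$ is not balanced. Thus balancedness forces $\varepsilon=1$. This also proves the last assertion, since inversion changes $\varepsilon$.
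\end{proof}

\begin{prop}\label{third}
Suppose that $\delta$ has denominator three, and that the root $(K,\phi,e)$ of $\Gamma_{d-1}$ is balanced, with $\tau\notin K$. Then $\delta(\phi)\in\frac13+\Z$, and a conjugate of the root has a Lefschetz set of slope zero.
\end{prop}

\begin{proof}
\emph{A cube root of the shift.}
Let $(K',\phi',e')$ be the root of $\Gamma_{-2}$. By Proposition~\ref{nec}, it is balanced and $\tau\notin K'$. Also $e'\in\{3,6\}$. If $e'=6$, then $p=2$, $K'=1$ and $\delta(\phi')=-1/3$. The vectors $v_1,v_2$ occupy the two sectors next to $1$, so the other eigenvalues must be $\pm\ii$ and $\ee(\pm5/12)$. This is impossible for a rational matrix.

So $e'=3$ and $|K'|\le2$, and we may choose $\phi'$ with $\phi'^3=F_{-2}$. Put $\rho=\tau^{-1}\phi'[1]$. Then $\rho^3=[1]$ and $\delta(\rho)=1/3$. The root $(1,\tau\rho,3)$ is balanced, and $\Gamma_{d-1}$ is contained in the abelian group $\la\rho,\tau,K'\ra$.

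\emph{A normal form for $\rho$.}
After conjugation, $\rho$ acts on $(\rk,\deg)$ by $(1,0)\mapsto(1,1)\mapsto(0,1)$. Let $t=8/p$ be the number of points of weight $p$. Up to rotation, $\rho$ permutes the triangles
\[L\to L(x_i)\to S\to L[1]\qquad(L\in\Pic_0,\ p_i=p)\]
with non-zero first map. These form $t^2$ orbits under $\tau$. As $3\nmid t^2$, some $\tau^a\rho$ rotates one of the triangles, and taking cubes shows that $\tau^a=1$. After conjugating by $\Pic_0$, we may number the points of weight $p$ as $1,\dots,t$ so that $\rho\OO=\OO(x_1)$ and $\rho\OO(x_1)=S_{1,1}$.

The bundles $L_a=\OO(x_1-x_a)$, $1\le a\le t$, represent the $\tau$-orbits in $\Pic_0$. From $\Hom(L_a,\OO(x_1))\ne0$ we get $\Hom(\rho L_a,S_{1,1})\ne0$. Hence $\rho L_a=\tau^{-1}\OO(x_{\gamma a})$ for $a\ne1$, where $\gamma$ is a permutation of $\{2,\dots,t\}$. There is a unique $w=w(a,b)\in\Z/p$ with $\Hom(L_a,\tau^w\rho L_b)\ne0$. Comparing residues, we find for $b\ne1$ that
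\begin{equation}\label{w}
w(a,1)=0,\qquad w(1,b)=1,\qquad w(\gamma b,b)=-1,\qquad w(a,b)=0\ \ (a\ne1,\gamma b).
\end{equation}

We claim that $\gamma=1$. This is clear for $p=4$. For $p=2$, the $L_a$ form an orthogonal basis of $V/R$ for the symmetrised Euler form $(-,-)$, with $(L_a,L_a)=2$ and $(L_a,\rho L_a)=(-1)^{w(a,a)}$. So $\rho$ has trace $2-f$ on $V/R$, where $f$ is the number of fixed points of $\gamma$. On the other hand, the eigenvalues of $\tau\rho=-\rho$ on $V/R$ are cube roots of unity, and balancedness forces them to be $1,1,\ee(\pm1/3)$. Hence $f=3$.

\emph{The possible roots.}
By \eqref{w}, $w(a,a)=0$ only for $a=1$. So an element of $G$ commuting with $\rho$ preserves the $\tau$-orbits of $\OO$ and of $\OO(x_1)$. It is therefore of the form $\tau^j\sigma$, where $\sigma\in\Aut\X$ fixes the point $1$. For $p=4$, this and Lemma~\ref{groups} give $K=K'=1$ and $e\in\{3,9\}$. For $p=2$, the group $\la\rho,\tau,K'\ra$ has exponent six modulo shifts, which excludes $e=6$. So $e=3$, and after renumbering, $K$ is trivial or generated by $\tau\sigma$ with $\sigma=(3\,4)$. In all cases we may choose $\phi$ with $\phi^e=F_{d-1}$, and then
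\[\phi\equiv\tau^b\rho^{\pm1},\qquad\text{where } b=1\text{ if }e=3,\text{ and } b=-1\text{ if }e=9.\]

\emph{The case $\phi\equiv\tau^b\rho$.}
For $e=3$, it suffices to check \eqref{lef} for $j=1$. By Serre duality,
\[\RHom(\tau\rho(\tau^uL_{a'}),\tau^{v}L_a)\ne0\iff 2+u-v=w(a,a').\]
For $p=2$, this shows that the $K$-stable set $\{L_3,\tau L_4\}$ is a Lefschetz set. For $p=4$, it shows that $\{L_1,\tau^{-1}L_1,L_2\}$ satisfies \eqref{lef}. Let $E$ be the middle term of the almost split sequence starting in $L_1$. Then $\{L_1,E,L_2\}$ also satisfies \eqref{lef} and is rigid, so it is a Lefschetz set.

For $e=9$, take $T_0=\{L_2\}$. Condition \eqref{lef} holds for $j=1,4,7$ because $1-j\ne w(2,2)$ in $\Z/4$, and hence also for $j=8,5,2$. For $j=3,6$, it follows from \eqref{same}.

\emph{The case $\phi\equiv\tau^b\rho^{-1}$ does not occur.}
We have just seen that $(1,\tau^b\rho,e)$ has a Lefschetz set, so it is balanced. The Galois automorphism of $\mathbb Q(\ee(1/12))$ that fixes $\ii$ and inverts $\ee(1/3)$ shows that $\tau^b\rho$ and $\tau^b\rho^{-1}$ have the same eigenvalues on $V/R$. They also have the same walls. But the sector starting at $\ee(1/6)$ receives $v_1$ for the former, and neither $v_1$ nor $v_2$ for the latter. So $(1,\tau^b\rho^{-1},e)$ is not balanced.
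\end{proof}

Suppose now that (a) and (b) hold. By Lemma~\ref{translate}, the root of $\Gamma_{d-1}$ is balanced and $\tau\notin K$. After conjugating $g$, one of Propositions~\ref{e1}, \ref{integral}, \ref{half} and \ref{third} provides a Lefschetz set to which Lemma~\ref{build} applies. This completes the proof of Theorem~\ref{main}.

\section{Proof of Corollary~\ref{symm}}

By Section~3, we may assume that $A=\widehat B/\la g\ra$ with $B$ tubular. This replacement preserves weak symmetry, rigid modules and their syzygies.

As $A$ is weakly symmetric, $\tau[2]$ maps each simple $\widehat B$-module into its own $g$-orbit. Comparing phases, $\ell=2/\delta=n/s$ is an integer, and $g^{-\ell}\tau[2]\in G$ fixes every simple module. Since $G$ acts faithfully on $V$, we get
\[g^\ell=\tau[2].\]
Thus the root of $\Gamma_{-2}$ is $(1,g^{-1},\ell)$. The denominator of $\delta$ is at most three, and $\ell=6$ is excluded by the first paragraph of the proof of Proposition~\ref{third}, which uses only Proposition~\ref{nec}. So $\ell\le4$.

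We argue as in \cite{dk} to restrict $d$. A $g$-stable $d$-cluster-tilting set is stable under $g^\ell F_{d-1}=[d+1]$ and $g^{\ell p}=[2p]$, but not under $[i]$ for $0<i<d$. Hence it can exist only if $(d+1)\mid2p$. We assume this from now on, and let $(K,\phi,e)$ be the root of $\Gamma_{d-1}$.

Let $\ell=1$. For $d=2$ we have $e=1$, $K=\la\tau^3\ra$ and $3\mid p$. For $d=3$ we have $e=1$, $K=\la\tau^2\ra$ and $2\mid p$. In both cases Proposition~\ref{e1} applies. Otherwise $\phi=g$, $e=(d-1)/2$ and $K=\la\tau^{e+1}\ra$. This is case (I) of Proposition~\ref{integral} if $d=2p-1$, and case (II) if $(p,d)=(6,5)$. We obtain the first four columns.

Let $\ell=2$. Then $g=\kappa[1]$ with $\kappa^2=\tau$, which requires $p\in\{2,3\}$. If $p=2$, then $d=3$ and the root is $(1,g,2)$, which is case (III). If $p=3$, then $\kappa=\tau^{-1}\sigma$ with $\sigma^2=1$. For $d=2$, we have $e=1$ and $K=\la\sigma\ra$, so Proposition~\ref{e1} applies. For $d=5$, the root is $(1,g,4)$. By Lemma~\ref{groups} and Proposition~\ref{integral}, it is balanced exactly when $\sigma\ne1$. If $\sigma=1$, then $g^3=[3]$, and $\Omega^3$ fixes every non-projective indecomposable module. If $\sigma\ne1$, then a non-projective indecomposable summand $X$ of a $5$-cluster-tilting module is rigid, and $\Ext^3(X,X)=0$ gives $\Omega^3X\not\simeq X$. We obtain the last two columns.

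Let $\ell=3$, so that $(p,s)=(2,2)$ or $(4,3)$. Then $d$ is odd, and $\delta(\phi)=2/3$. By Propositions~\ref{nec} and \ref{third}, $A$ is not $d$-representation-finite.

Finally, let $\ell=4$, so that $(p,s)=(3,2)$. We may take $\phi=g$, and we have $e=2$ for $d=2$ and $e=8$ for $d=5$. Since $(1,g^{-1},4)$ is balanced, Proposition~\ref{half} excludes both. This proves Corollary~\ref{symm}.

\section{Examples of $d$-cluster-tilting modules}

The Lefschetz sets give explicit modules. Let $B$ be tubular, with trivial extension $T(B)$, so that $g=\tau[2]$. Cases (I) and (II) of Proposition~\ref{integral}, together with Lemma~\ref{build}, yield the following.

\begin{prop}
\begin{enumerate}
\item For $p\ge3$, the module $T(B)\oplus\Pi\OO\oplus\bigoplus_{p_i=p}\Pi S_i$ is $(2p-1)$-cluster-tilting.
\item In type $(2,3,6)$, the module $T(B)\oplus\Pi(\OO\oplus\tau^3\OO\oplus S_2\oplus S_3\oplus\tau^3S_3)$ is $5$-cluster-tilting.
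\end{enumerate}
\end{prop}

To see condition (b) at work, take $T(B)$ of type $(2,3,6)$ and $d=11$. Then $\theta=1/5$ and $\lambda_j\ee(-\alpha_j\theta)=\ee(-6\alpha_j/5)$. The numbers $6\alpha_j$ are $0,1,2,2,3,3,4,4,5,6$, so each fifth root of unity occurs exactly twice.

For a family that is not weakly symmetric when $r>1$, let $B$ be of type $(2,2,2,2)$ and $g=(\tau[2])^r$. Condition (a) forces $K=1$, and Proposition~\ref{integral} then forces $e=1$. Hence this $r$-fold trivial extension is $d$-representation-finite if and only if $2r/(d-1)$ is an integer of the same parity as $r$.

\end{document}
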